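\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\ms}{\mathscr}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\oh}{\widehat{\mathcal{O}}}
\newcommand{\wo}{\widehat{\omega}}
\newcommand{\ct}{\widehat{\otimes}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\y}{\mathfrak{y}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\ES}{\mathcal{ES}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\F}{\mathscr{F}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\coker}{coker}

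\title{Overconvergent Eichler-Shimura isomorphisms at all weights and slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the Hecke and Galois module of finite slope overconvergent modular symbols on a compact Shimura curve over $\mb Q$, with scalars extended to $\mb C_p$, in terms of coherent cohomology. The description holds over the whole eigencurve, with no condition on the weight, the slope or the singularities. It determines the kernel, the cokernel and the splitting locus of the overconvergent Eichler-Shimura map, and answers a question of Chojecki, Hansen and Johansson. We prove the corresponding theorem for the compact forms of Hilbert modular varieties in every dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be a prime, put $C=\mb C_p$, and let $X$ be a Shimura curve attached to an indefinite quaternion division algebra over $\mb Q$ which is split at $p$. For $k\geq2$, Faltings's version \cite{fal} of the Eichler-Shimura isomorphism reads
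$$H^1_{\text{\'et}}(X_C,\mathrm{Sym}^{k-2})\otimes C\cong H^0(X_C,\omega^k)(-1)\oplus H^1(X_C,\omega^{2-k})(k-2).$$
Each term moves in $p$-adic families. Overconvergent modular symbols and overconvergent modular forms interpolate the first two, and give coherent sheaves $\V$ and $\mc M^\dagger$ on the eigencurve $\mc C$. The third is interpolated by coherent cohomology with supports \cite{bp}, whose finite slope part we denote by $\mc H$. What becomes of the isomorphism?

Building on work of Andreatta, Iovita and Stevens \cite{ais}, Chojecki, Hansen and Johansson constructed a map $\ES:\V_C\to\mc M^\dagger_C(-1)$. Their main theorem \cite[Theorem 1.4]{chj} says that its cokernel has discrete support and that, on the smooth locus of $\mc C$, its kernel is a twist of a trivial Galois module. It also splits $\V_C\to\mathrm{im}\,\ES$ equivariantly on some dense Zariski open subset. Neither the kernel nor the two exceptional sets are identified there. We determine $\V_C$ and $\ES$ completely, on all of $\mc C$.

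\subsection{The overconvergent Eichler-Shimura isomorphism}

We keep the setting of \cite{chj}. Let $\chi$ be the universal character on weight space $\mc W$ and put $k=\chi'(1)+2\in\oo(\mc W)$. A point $\kappa$ has weight $k\in\mb Z$ exactly when $\kappa(t)=t^{k-2}\varepsilon(t)$ with $\varepsilon$ of finite order. Let $\epsilon_{\mc C}$ be the composite of $\chi$ with the cyclotomic character $\epsilon$. A subscript $\kappa$ denotes restriction to the fibre over $\kappa$, and $\mc M^{\rm cl}_\kappa\subseteq\mc M^\dagger_\kappa$ is the subsheaf of classical forms. In weight one $\omega^k=\omega^{2-k}$, and the boundary map for cohomology with supports is a \emph{Cousin map}
$$\partial_\kappa:\mc M^\dagger_{\kappa,C}(-1)\to\mc H_{\kappa,C}(\epsilon_{\mc C}),$$
whose kernel consists of the classical forms.

\begin{theo}\label{A}
The following hold on the whole eigencurve. All maps are equivariant for the Hecke operators and for $G_{\mb Q_p}$.
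\begin{enumerate}
\item There is an exact sequence
$$0\to\mc H_C(\epsilon_{\mc C})\overset{\iota}{\to}\V_C\overset{\ES}{\longrightarrow}\mc M^\dagger_C(-1)\to\bigoplus_\kappa(\mc M^\dagger_\kappa/\mc M^{\rm cl}_\kappa)_C(-1)\to0,$$
where $\kappa$ runs over the points of weight $k\in\mb Z_{\geq2}$.
\item There is a map $\ES':\V_C\to\mc H_C(\epsilon_{\mc C})$ with $\ES'\circ\iota=k-1$. The map $(\ES,\ES')$ identifies $\V_C$ with the sheaf of pairs
$$(f,f')\in\mc M^\dagger_C(-1)\oplus\mc H_C(\epsilon_{\mc C})$$
such that $f_\kappa$ is classical for all $\kappa$ of weight $k\in\mb Z_{\geq2}$, and $\partial_\kappa f_\kappa=f'_\kappa$ for all $\kappa$ of weight one.
\item Let $\mc B\subseteq\mc C$ be the discrete set of points of weight one whose generalized eigenspace contains a non-classical form. The surjection $\V_C\to\mathrm{im}\,\ES$ has a unique equivariant section over $\mc C\setminus\mc B$. It has none on any neighbourhood of a point of $\mc B$.
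\end{enumerate}
\end{theo}

The question raised in \cite[\S5.3]{chj} is whether the support of $\coker\ES$ is the set of points of weight $k\in\mb Z_{\geq2}$ at which the fixed weight map $ES_\kappa$ is not surjective on generalized eigenspaces. The answer is yes if all characters $\varepsilon$ are allowed, and no if one requires $\varepsilon=1$.

\begin{coro}\label{B}
The support of $\coker\ES$ is the set of points $x$ of weight $\kappa=t^{k-2}\varepsilon$, $k\in\mb Z_{\geq2}$, at which $ES_\kappa$ is not surjective on generalized eigenspaces. It contains infinitely many points with $\varepsilon\neq1$.

For any $x\in\mc C(C)$ of such a weight, let $x^*$ be its twist by $\det^{1-k}$, which has weight $\kappa^*=t^{-k}\varepsilon$ and $U_p(x^*)=p^{1-k}U_p(x)$. The length of $\coker\ES$ at $x$ is the dimension of the generalized eigenspace of $x^*$ in $\mc M^\dagger_{\kappa^*}$. There is one exception: it is one less if $\kappa=1$ and $x$ is the system of eigenvalues of $H^1(X,\Omega^1)$.
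\end{coro}

\subsection{Shimura curves vs.\ higher dimension}

Theorem \ref{A} is the case $F=\mb Q$ of a result for the Shimura variety of a totally indefinite quaternion division algebra over a totally real field $F$ of degree $g$. The algebra should be split above $p$, but $p$ may decompose in $F$ in any way.

Let $\Sigma$ be the set of $p$-adic embeddings of $F$, so that a weight has coordinates $k_\sigma=u_\sigma+2$ for $\sigma\in\Sigma$. Let $\V$ be the finite slope overconvergent cohomology in degree $g$. For $J\subseteq\Sigma$ let $\mc M_J$ be the finite slope coherent cohomology with supports over $C$, in degree $|J|$, of weight $2-k_\sigma$ at $\sigma\in J$ and $k_\sigma$ at $\sigma\notin J$. For $\sigma\in J$ and $j\geq-1$ there is a partial Cousin map $\partial_{\sigma,j}:\mc M_{J\setminus\sigma}\to\mc M_{J,\sigma,j}$, whose target lives on the divisor $u_\sigma=j$. One has $\mc M_{J,\sigma,-1}=\mc M_J/(u_\sigma+1)$. The precise definitions, which include the Tate twists, are in \S\ref{lines} and \S\ref{slopes}.

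\begin{theo}\label{C}
There are Hecke- and Galois-equivariant maps $\ES_J:\V_C\to\mc M_J$ for all $J\subseteq\Sigma$. They identify $\V_C$ with the sheaf of tuples $(f_J)\in\bigoplus_J\mc M_J$ such that, whenever $\sigma\in J$,
\begin{equation}\label{rel}
\partial_{\sigma,j}f_{J\setminus\sigma}=0\quad(j\geq0),\qquad\partial_{\sigma,-1}f_{J\setminus\sigma}=\pm f_J\bmod(u_\sigma+1).
\end{equation}
The signs depend only on $J$ and $\sigma$. The sheaf $\mc M_{J,\sigma,j}$ has no slope smaller than $j+1$.
\end{theo}

So $\V_C\cong\bigoplus_J\mc M_J$ near a point of slope $h$, unless some $k_\sigma$ is an integer in $[1,h+1]$. Away from the divisors $k_\sigma=1$, the sheaf $\V_C$ is canonically the direct sum of the $2^g$ images of the $\ES_J$. We treat compact Shimura varieties only.

\subsection{Earlier work and the method}

For modular curves, Andreatta and Iovita \cite{ai} proved that the Eichler-Shimura map is surjective in slope $\leq h$ wherever $\prod_{i=0}^{h-1}(k-2-i)$ is invertible. Rodr\'iguez Camargo \cite{rc} constructed $\iota$, and proved exactness and splitting in small slope near classical weights. Diao, Rosso and Wu \cite{drw1,drw2} and Zhao \cite{zhao} constructed Eichler-Shimura maps for Siegel and unitary Shimura varieties, and \cite{drw2} obtains a decomposition for $\mathrm{GSp}_4$ near suitable classical points of small slope. Our theorems include the critical points and the points of weight one, where such a decomposition can fail.

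In a fixed weight, the highest weight vectors in the completed cohomology of modular curves were computed by Pan \cite{pan}; see also Pilloni \cite{pil} and, in higher dimension, \cite{bcgp}. The principle that the Sen operator equals the Cousin map in singular weight comes from these papers. The weight one congruence in Theorem \ref{A}(2) is its counterpart in families. Similarly, the decomposition into $2^g$ pieces parallels the partial Sen operators of Jiang and Pan \cite{jp}. We do not use these results.

Following Boxer and Pilloni \cite{bp}, and \cite{drw2} on the pro-\'etale site, we cut the Shimura variety into $2^g$ pieces adapted to the dynamics of $U_p$. In bounded slope, the sheaf of distributions on each piece can be replaced by one of finite rank, whose cohomology is computed by an explicit Koszul complex. For the canonical locus of the modular curve the answer is already in \cite{ai}.

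To reassemble the pieces we use the Hodge-Tate sequence to translate from weight $k_\sigma+1$ to weight $k_\sigma$, in the spirit of Beilinson and Bernstein \cite{bb}. The cone of this translation gives both the maps $\ES_J$ and the relations \eqref{rel}.

\subsection{Notation, conventions and an outline of the paper}

Let $E\subseteq C$ be a finite extension of $\mb Q_p$ containing all conjugates of $F$. Put $\Sigma=\mathrm{Hom}(F,E)$ and $\oo_p=\oo_F\otimes\mb Z_p$. For $S\subseteq\Sigma$ we write $S^c$ for its complement and $1_S\in\mb Z^\Sigma$ for its indicator function. When a formula involves a single $\sigma$ we omit it, and write $a,b,c,d$ for the entries of $\sigma(\gamma)$.

Script letters denote sheaves on the pro-\'etale site of \cite{s1}, and their tensor products are completed. Their cohomology is always taken over $C$, and $\nu$ is the projection to the \'etale site over $C$. All sheaves and maps will be given by formulas over $E$ in the Hodge-Tate periods. They are therefore compatible with $G_E$ and with the Hecke operators away from $p$, and we keep track only of $U_p$.

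Sections \ref{s2} and \ref{s3} set up the coherent and the \'etale side. Section \ref{s4} constructs the maps and contains the main computation. The theorems are proved in Section \ref{s5}.

\section{Overconvergent modular forms}\label{s2}

\subsection{Shimura varieties}

Let $G/\mb Q$ be the group of units of our quaternion algebra with reduced norm in $\mb G_m$, and fix a neat tame level. The Shimura varieties for $G$ are of PEL type, smooth and projective of dimension $g$. We view them as adic spaces over $E$. Let $X$ be the one of level
$$K=K_0(p^n)=\{\gamma\in G(\mb Q_p)\cap\mathrm{GL}_2(\oo_p)\mid\gamma\text{ is upper triangular modulo }p^n\},$$
where $n$ is a large integer. Put $\tau=\mathrm{diag}(p,1)$.

By \cite[Theorem IV.1.1]{s3} and \cite[Theorems 2.1.2, 2.1.3]{cs}, there is a perfectoid space $X_\infty$ of infinite level with a $G(\mb Q_p)$-equivariant period map to $(\mb P^1)^\Sigma$. Every point of $(\mb P^1)^\Sigma$ has an affinoid neighbourhood which is \emph{good}: its preimage is affinoid perfectoid, it comes from an affinoid at finite level, and functions of finite level are dense on it. Rational subsets and translates of good sets are good. The tautological sequence on the factor $\sigma$ pulls back to the Hodge-Tate sequence
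$$0\to\wo^{-1}(1)\to\oh e_1\oplus\oh e_2\to\wo\to0,$$
where $\wo=\wo_\sigma$ is the pullback of a line bundle $\omega_\sigma$ on $X$. We give the outer terms the equivariant structure induced by the standard representation.

We follow the conventions of \cite[\S2.4]{chj}. Let $\s',\s\in\wo$ be the images of $e_1,e_2$, and put
$$\z=\s'/\s,\qquad\y=-1/\z,\qquad\alpha=b\z+d,\qquad\beta=a-c\y,\qquad\Delta=ad-bc.$$
Then $\gamma^*\s=\alpha\s$, $\gamma^*\s'=\beta\s'$, $\gamma^*\z=(a\z+c)/\alpha$ and $\gamma^*\y=(d\y-b)/\beta$. Twisting the Hodge-Tate sequence by $\wo^{-1}$ gives an extension of $\oh$ by $\N=\wo^{-2}(1)$. Call its class $\theta=\theta_\sigma$. The sections $e_2/\s$ and $e_1/\s'$ lift $1$, and $w=(e_1-\z e_2)/\s$ and $w'=(e_2+\y e_1)/\s'$ generate $\N$ where they are defined. We have
\begin{equation}\label{ext}
\begin{aligned}
\gamma(e_2/\s)&=e_2/\s+(b/\alpha)w,&\gamma w&=\Delta\alpha^{-2}w,\\
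\gamma(e_1/\s')&=e_1/\s'+(c/\beta)w',\quad&\gamma w'&=\Delta\beta^{-2}w'.
\end{aligned}
\end{equation}
Fix an ordering of $\Sigma$. Put $\N_S=\bigotimes_{\sigma\in S}\N_\sigma$ and let $\theta_S$ be the cup product of the $\theta_\sigma$ for $\sigma\in S$. The next lemma goes back to \cite{fal}.

\begin{lemm}\label{KS}
Cup product with the $\theta_S$ gives an isomorphism
$\bigoplus_{|S|=q}\nu_*\N_S^{-1}\to R^q\nu_*\oh$.
\end{lemm}

\begin{proof}
We have $R^q\nu_*\oh=\bigwedge^qR^1\nu_*\oh=\Omega^q(-q)$ by \cite[Proposition 3.23]{s2}, so we may take $q=1$. Apply $\nu_*(-\otimes\mathrm{gr}^0\oo\mb B_{\rm dR})$ to the Hodge-Tate sequence. By \cite[Proposition 6.16]{s1} we get an extension of $\omega_\sigma$ by $\omega_\sigma^{-1}(1)$, with a Higgs field that is zero on both of these terms. By the graded Poincar\'e lemma, the map $\omega_\sigma\to\omega_\sigma^{-1}\otimes\Omega^1$ induced by the Higgs field is the connecting map for $R\nu_*$. The de Rham comparison theorem \cite[Theorem 8.8]{s1} identifies this Higgs bundle with the associated graded of the $\sigma$-part of the Gauss-Manin connection. The map in the lemma is thus the Kodaira-Spencer isomorphism $\bigoplus_\sigma\omega_\sigma^2\cong\Omega^1$, up to an automorphism of each summand.
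\end{proof}

\subsection{Weights and supports}

Let $R$ be an affinoid $E$-algebra with characters $\chi_\sigma:\sigma(\oo_p^\times)\to R^\times$ such that $\chi_\sigma(t)=t^{u_\sigma}$ near $1$. We assume that $(u_\sigma):\Sp R\to\mb A^\Sigma$ is \'etale, and take $t\mapsto\prod_\sigma\chi_\sigma(\sigma t)$ as our weight. For $g=1$, $\Sp R$ may be any affinoid open in $\mc W$. In general the universal character has this form \'etale locally on weight space, because restriction of characters to an open subgroup is finite \'etale and surjective. Theorem \ref{C} is asserted over any such $R$.

Put $R_C=R\ct_EC$ and $\oh_R=\oh\ct_ER$. Take $n\geq4$ so large that $p^{n-4}u_\sigma\in R^\circ$ and $\chi_\sigma(t)=t^{u_\sigma}$ for $t\equiv1\bmod p^{n-2}$. Then $\chi_\sigma$ extends to $\sigma(\oo_p^\times)(1+p^{n-2}A)$ for any $p$-adically complete flat $\oo_E$-algebra $A$.

For $1\leq m\leq n$ the loci
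$$W(m)=\{|\z|\leq|p|^m\},\qquad Y=\{|p\y|\leq1\},\qquad Z=\{|p\y|<1\}$$
are $K$-stable, and we regard them as subsets of $X$. The set $Z\subseteq Y$ is the closed complement of $W(1)$. Put $W=W(n)$, and write $W_S,Y_S,Z_S$ for the intersections over $\sigma\in S$.

Let $p_1$ and $p_2$ be the maps from level $K\cap\tau K\tau^{-1}$ to $X$ induced by $1$ and by $\tau$. Since $\tau^*\z=p\z$, we have
\begin{equation}\label{dyn}
p_2^{-1}Y\subseteq p_1^{-1}Y,\qquad p_2^{-1}Z\subseteq p_1^{-1}Z,\qquad p_2^{-1}W(m+1)=p_1^{-1}W(m).
\end{equation}
Let $I,J\subseteq\Sigma$ be disjoint. A \emph{Hecke sheaf} on $Y_J\cap W_I$ is a sheaf $\F$ with a map $\tau:p_2^*\F\to p_1^*\F$ on the locus where both sides are defined. As in \cite{bp}, $U_p$ acts on $H^i_{Z_J}(Y_J\cap W_I,\F)$. One pulls back by $p_2$, restricts to $p_1^{-1}W_I$, applies $\tau$, enlarges the support to $p_1^{-1}Z_J$ using excision, and takes the trace along $p_1$. The same applies to bounded complexes. We put
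$$H^i_{J,I}(\F)=H^i_{Z_J}(Y_J\cap W_I,\F)[U_p^{-1}],\qquad H^i_J(\F)=H^i_{J,J^c}(\F).$$

\begin{lemm}\label{les}
For $\sigma\notin I\cup J$ there is a functorial long exact sequence
$$H^i_{J\cup\sigma,I}(\F)\to H^i_{J,I}(\F)\to H^i_{J,I\cup\sigma}(\F)\overset{\partial_\sigma}{\longrightarrow}H^{i+1}_{J\cup\sigma,I}(\F).$$
\end{lemm}

\begin{proof}
With $W_\sigma(1)$ in place of $W_\sigma$, this is the sequence for supports in $Z_\sigma$. By \eqref{dyn}, $U_p$ defines a map from cohomology over $W_\sigma(m+1)$ to cohomology over $W_\sigma(m)$. Both of its composites with restriction equal $U_p$. So restriction becomes bijective on inverting $U_p$.
\end{proof}

\begin{lemm}\label{coh}
Let $n$ be large and put $U'=Y_J\cap W_{J^c}(n-1)$. Let $L$ be a line bundle on $U'_C\times\Sp R_C$ with a map $\tau$ as above. Then $H^i_{Z_J}(Y_J\cap W_{J^c},L)$ vanishes for $i\neq|J|$. For $i=|J|$ it is a direct summand of an orthonormalizable $R_C$-module, and $U_p$ acts compactly on it.
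\end{lemm}

\begin{proof}
Define $U''\supseteq U'$ by $|p^2\y_\sigma|\leq1$ for $\sigma\in J$ and $|\z_\sigma|\leq|p|^{n-2}$ for $\sigma\notin J$. The translate of this polydisc by $\tau^{-\lfloor n/2\rfloor}$ shrinks to a point as $n$ grows, so the polydisc is good for large $n$.

Pass to a deep normal level; the groups for $X$ are direct summands of those at this level. Then $U''$ is affinoid. It carries functions $f_\sigma$ congruent modulo $p^2$ to $p\y_\sigma$ for $\sigma\in J$, and to $p^{1-n}\z_\sigma$ for $\sigma\notin J$. Thus $U'$ is the preimage under $f$ of the unit polydisc $\mb B$. The Shimura variety is proper and $U'$ lies in the interior of $U''$, so $f:U'\to\mb B$ has no boundary. It is therefore finite \cite[Corollary 2.5.13]{ber}. It is flat because both spaces are smooth of dimension $g$. Hence $f_*L$ is a direct summand of a finite free module on $\mb B\times\Sp R_C$.

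For the structure sheaf of a polydisc, cohomology with supports in $\{|f_\sigma|<r\text{ for }\sigma\in J\}$ is concentrated in degree $|J|$. It has an orthogonal basis consisting of the monomials whose exponents are negative exactly at $J$. Our group is obtained from $r=1$ and the polydisc with $|f_\sigma|\leq|p|$ for $\sigma\notin J$. This proves the first assertions.

The intermediate groups in the definition of $U_p$ are Banach spaces for the same reason, and the maps are continuous. By \eqref{dyn}, $U_p$ factors through the group for $r=|p|^{1/2}$ and the whole of $\mb B$. The map from this group to ours is compact, as one sees on monomials.
\end{proof}

\subsection{Line bundles and Cousin maps}\label{lines}

We say that a Hecke sheaf of rank one over $\oh_R$ has \emph{factor} $\lambda$ if it has a generator $e$ over $X_\infty$ with $\gamma e=\lambda(\gamma)e$ for $\gamma\in K\cup\{\tau\}$. Let $\LL$ be the sheaf on $W(n-1)$ with factor $\chi(\alpha)$. Let $\G_0$ be the sheaf on $Y$ with factor $\chi(\Delta/\beta)$; note that $\Delta/\beta=c\gamma^*\y+d$. Put $\G_j=\G_0\otimes\N^{-j}$. For $\mathbf m\in\mb Z^\Sigma$ define
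$$\LL_J(\mathbf m)=\bigotimes_{\sigma\in J}\G_{\sigma,0}\otimes\bigotimes_{\sigma\notin J}\LL_\sigma\otimes\bigotimes_\sigma\N_\sigma^{-m_\sigma},\qquad P_J(\mathbf m)=H^{|J|}_J(\LL_J(\mathbf m)).$$
By \eqref{ext}, $K$ acts on the generator of $\LL_J(\mathbf m)$ through integral units, and $\tau$ acts by
\begin{equation}\label{tau}
p^{\sum_{\sigma\in J}m_\sigma-\sum_{\sigma\notin J}m_\sigma}.
\end{equation}

\begin{prop}\label{line}
The sheaf $\LL_J(\mathbf m)$ is the pullback of a line bundle as in Lemma \ref{coh}. The module $P_J(\mathbf m)$ is obtained from the cohomology of this line bundle by inverting $U_p$, and is flat over $R$. For all $q\in\mb Z$,
$$H^{|J|+q}_J(\LL_J(\mathbf m))=\bigoplus_{|S|=q}\theta_S\cup P_J(\mathbf m+1_S),$$
and cup product with $\theta_S$ is injective on $P_J(\mathbf m+1_S)$.
\end{prop}

\begin{proof}
We argue as in \cite[Theorem 2.28]{chj}. The factors of $\LL$ and $\G_0$ are $\chi(\gamma s/s)$ for $s=\s$ and $s=e_2+\y e_1$ respectively. In both cases $s$ generates the pullback of a line bundle on $X_C$. Locally we can write $s=t\eta$, with $\eta$ of finite level and $t\equiv1\bmod p^n$. On an open subgroup the factor is then the coboundary $\gamma^*\chi(t)/\chi(t)$. Descent along a finite Galois cover gives the line bundle.

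Next, $R^q\nu_*\oh_R=(R^q\nu_*\oh)\ct R$; see \cite[\S6.2 and Proposition 4.7]{chj}. By the projection formula and Lemma \ref{KS}, the cup products identify $R\nu_*\LL_J(\mathbf m)$ with $\bigoplus_S\nu_*\LL_J(\mathbf m+1_S)[-|S|]$. Now use Lemma \ref{coh}. The cup products commute with $U_p$ because each $\theta_\sigma$ comes from an extension of Hecke sheaves.
\end{proof}

Let $j\geq-1$. Modulo $u-j$ we have $\chi(t)=t^j\varepsilon(t)$, where $\varepsilon$ is trivial for $t\equiv1\bmod p^{n-2}$. Let $\ms A_j$ be the twist of $\wo^j\otimes R/(u-j)$ by $\gamma\mapsto\varepsilon(d)$. It is defined on all of $X$. The generators $\s^j$ and $\s'^j$ give identifications
\begin{equation}\label{glob}
\ms A_j|_W=\LL/(u-j),\qquad\ms A_j|_Y=\G_j/(u-j).
\end{equation}

\begin{defi}
For $J\subseteq\Sigma$, $\sigma\in J$ and $j\geq-1$ put
\begin{align*}
M_J&=H_J^{g+|J|}(\LL_J(-1_J))\cong P_J(1_{J^c}),\\
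M_{J,\sigma,j}&=H_J^{g+|J|}\big(\LL_J((j+1)1_\sigma-1_J)/(u_\sigma-j)\big)\\
&\cong P_J(1_{J^c}+(j+1)1_\sigma)/(u_\sigma-j).
\end{align*}
The Cousin map $\partial_{\sigma,j}:M_{J\setminus\sigma}\to M_{J,\sigma,j}$ is reduction modulo $u_\sigma-j$, followed by the map $\partial_\sigma$ of Lemma \ref{les}. This makes sense by \eqref{glob}.
\end{defi}

\section{Overconvergent modular symbols}\label{s3}

\subsection{Distributions}

Put $\xi=p^2x$ and give $R^\circ[[\xi]]$ the $(p,\xi)$-adic topology. The group $K$ and the element $\tau$ act on it by
$$(f|\gamma)(x)=\chi(cx+d)f\Big(\frac{ax+b}{cx+d}\Big).$$
Let $D_\sigma^\circ$ be its continuous $R^\circ$-dual. This is the $p$-adic completion of the free module on the basis dual to the $\xi^i$. Put $D^\circ=\widehat\bigotimes_\sigma D^\circ_\sigma$ and $D=D^\circ[1/p]$. Let $\D_\sigma$ and $\D=\bigotimes_\sigma\D_\sigma$ be the Hecke sheaves on $X$ obtained by descent from $D^\circ_\sigma\ct\oh$ and $D\ct\oh$. Sections of $\D_\sigma$ over $X_\infty$ are functionals on power series with coefficients in $\oh_R$. If $\gamma^*$ denotes the action on coefficients alone, then
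\begin{equation}\label{act}
(\gamma\mu)(f)=(\gamma^*\mu)(f|\gamma).
\end{equation}
For large $s$, let $\mathbf D^s$ be the usual module of distributions, dual to the $R$-valued functions on $\oo_p$ which are analytic on cosets of $p^s\oo_p$.

\begin{prop}\label{betti}
There is a natural isomorphism
$$H^i(X_{K_0(p)}(\mb C),\mathbf D^s\ct C)[U_p^{-1}]\cong H^i_{\emptyset,\emptyset}(\D).$$
\end{prop}

\begin{proof}
Pullback to level $K$ and the restriction $\mathbf D^s\to D$ give a map to $H^i(X(\mb C),D\ct C)$. For large $m$ the element $\tau^m$ maps $D$ into $\mathbf D^s$, and $K_0(p)\tau^mK=K\tau^mK$. This double coset gives a map back, and both composites are $U_p^m$.

The module $D^\circ/p^r$ is a union of finite $K$-modules, and cohomology commutes with this union. Artin's comparison theorem and \cite[Theorem 5.1]{s1} therefore give almost isomorphisms
$$R\Gamma(X(\mb C),D^\circ/p^r\otimes\oo_C)\to R\Gamma(X_C,D^\circ/p^r\otimes\oo^+).$$
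Take the derived limit over $r$, using \cite[Lemmas 3.18, 4.10]{s1} on the right, and invert $p$.
\end{proof}

\subsection{Slope decompositions}\label{slopes}

Locally on $\Sp R$, the modules $H^i_{\emptyset,\emptyset}(\D)$ have slope decompositions by Proposition \ref{betti} and \cite[\S3.1]{han}. So do the $P_J(\mathbf m)$, by Lemma \ref{coh}. Their finite slope parts glue to coherent sheaves on $\Sp R_C\times\mb G_m$ with a Hecke action \cite[\S4]{han}. We write $\V_C$, $\mc M_J$ and $\mc M_{J,\sigma,j}$ for the sheaves attached to $H^g_{\emptyset,\emptyset}(\D)$, $M_J$ and $M_{J,\sigma,j}$. All our maps commute with $U_p$ and with change of $R$, so they induce maps of sheaves.

Statements about these sheaves can be checked near each $C$-point. So fix a $C$-point of $\Sp R$, a rational number $h$ and a positive integer $N>h$. After enlarging $E$ and shrinking $\Sp R$ around the point, slope $\leq h$ decompositions exist for the cochain complex of $\mathbf D^s$ and for the $P_J(\mathbf m)$ with $\mathbf m\in[-N,N+1]^\Sigma$. Choose a monic $Q\in R[T]$ which kills all these slope $\leq h$ parts, has unit constant term, and has only roots of valuation $\leq h$.

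Call an $R_C[U_p]$-module $M$ \emph{negligible} if $Q(U_p)$ is bijective on it. Call it \emph{$Q$-finite} if it is the direct sum of a negligible module and a finite $R_C$-module $M_Q$ killed by a power of $Q(U_p)$. Equivalently, $M\to M[Q(U_p)^{-1}]$ is surjective with finitely generated kernel. Such modules are stable under kernels, cokernels and extensions, and $M\mapsto M_Q$ is exact on them (compare \cite{as}). For the modules just listed, $M_Q$ is the slope $\leq h$ part.

\begin{lemm}\label{negl}
Let $\F$ be a Hecke sheaf with an orthonormal $\oh_R$-basis over $X_\infty$. Assume that its unit ball $\F^+$ is $K$-stable and that $\tau\F^+\subseteq p^m\F^+$ for an integer $m>h$. Then all $H^i_{J,I}(\F)$ are negligible.
\end{lemm}

\begin{proof}
Write $Q/Q(0)=1+\sum_{i\geq1}a_iT^i$. The elements $p^{mi}a_i$ are topologically nilpotent. The map $p^{-m}\tau$ defines an operator $U$ on the cohomology of $\F^+/p^r$, and $1+\sum p^{mi}a_iU^i$ is unipotent there. It stays invertible after taking the derived limit over $r$ and inverting $p$. As all open sets involved are quasicompact, this gives the cohomology of $\F$, on which the operator is $Q(U_p)/Q(0)$.
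\end{proof}

By Proposition \ref{line}, $P_J(1_{J^c}+(j+1)1_\sigma)$ is a direct summand of $H^g_J(\LL_J((j+1)1_\sigma))$. By \eqref{tau} and the lemma, $M_{J,\sigma,j}$ is negligible if $j+1>h$. This proves the last assertion of Theorem \ref{C}.

\section{Sheaves on the pro-\'etale site}\label{s4}

\subsection{Two bases}

We work at a single $\sigma$. Over $W$ put $t=x/(1+\z x)$, and let $(\mu_j)_{j\geq0}$ be dual to the functions $\chi(1+\z x)t^j$. Over $Y$ let $(\delta_j)_{j\geq0}$ be dual to the $(x-\y)^j$. Both $p^2t$ and $p^2(x-\y)$ are congruent to $\xi$ modulo $p$, and $\chi(1+\z x)$ is an integral unit. So the $p^{-2j}\mu_j$ and the $p^{-2j}\delta_j$ are orthonormal bases of $\D_\sigma$ over the respective loci in $X_\infty$.

\begin{lemm}\label{bases}
For $\gamma\in K\cup\{\tau\}$ we have
\begin{align}
\gamma\mu_j&=\chi(\alpha)(\Delta\alpha^{-2})^j\Big(\mu_j+(j+1)\frac b\alpha\mu_{j+1}+\cdots\Big),\label{mu}\\
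\gamma\delta_j&=\chi(\Delta/\beta)(\Delta\beta^{-2})^{-j}\Big(\delta_j+(u+1-j)\frac c\beta\delta_{j-1}+\cdots\Big).\label{de}
\end{align}
The dots stand for terms with larger, respectively smaller, indices, and for the moment $\delta_{-1}=0$. Moreover $\tau\mu_j=p^j\mu_j$ and $\tau\delta_j=p^j\delta_j$.
\end{lemm}

\begin{proof}
Write $\gamma x=(ax+b)/(cx+d)$ and $v=x-\gamma^*\y$. We have
$$(cx+d)(1+\z\,\gamma x)=\alpha\,\gamma^*(1+\z x),\qquad t(\gamma x)=b\alpha^{-1}+\Delta\alpha^{-2}\gamma^*t,$$
$$(cx+d)(\gamma x-\y)=\beta v,\qquad cx+d=(\Delta/\beta)(1+c\beta\Delta^{-1}v).$$
Therefore
\begin{align*}
(\chi(1+\z x)t^i)|\gamma&=\chi(\alpha)\,\gamma^*\chi(1+\z x)\,(b\alpha^{-1}+\Delta\alpha^{-2}\gamma^*t)^i,\\
(x-\y)^i|\gamma&=\chi(\Delta/\beta)(\Delta\beta^{-2})^{-i}v^i(1+c\beta\Delta^{-1}v)^{u-i}.
\end{align*}
Expand these and use \eqref{act}.
\end{proof}

Compare this with \eqref{ext}. Over $W$, the closed spans of the $\mu_i$ with $i\geq j$ form a filtration of $\D_\sigma$ with graded pieces $\LL\otimes\N^j$. In particular $\mu\mapsto\mu(\chi(1+\z x))$ is a surjection $\D_\sigma\to\LL$. The extension of the $j$th piece by the $(j+1)$st has class $(j+1)\theta$.

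Over $Y$, the spans of the $\delta_i$ with $i\leq j$ form a filtration with graded pieces $\G_j$. The extension of $\G_j$ by $\G_{j-1}$ has class $(u+1-j)\theta$.

\subsection{The translation map}

Let $\D'_\sigma$ be the sheaf of distributions for the character $t\mapsto t\chi(t)$, tensored with $\wo^{-1}$. The $\wo$-valued polynomial $\q=\s+\s'x$ is defined on all of $X_\infty$, and satisfies $(cx+d)\q(\gamma x)=\gamma^*\q$. By \eqref{act} we obtain maps of Hecke sheaves on $X$,
$$T:\D'_\sigma\to\D_\sigma,\qquad\rho_j:\D'_\sigma\to\ms A_j\quad(j\geq-1).$$
Here $T$ is the transpose of multiplication by $\q$, and $\rho_j$ is evaluation at $\q^{j+1}$ modulo $u-j$. For $j\geq0$ the map $\rho_j$ is the composite of $T$ with evaluation at $\q^j$. We write $\rho_j$ for the latter as well.

\begin{lemm}\label{transl}
\begin{enumerate}
\item Over $W$ the map $T$ is an isomorphism. The map $\rho_jT^{-1}$ is the reduction of $\D_\sigma\to\LL$ modulo $u-j$.
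\item Over $Y$ there is a locally split exact sequence
$$0\to\G_{-1}\to\D'_\sigma\overset T\to\D_\sigma\to0.$$
Its pullback to $\G_0\subseteq\D_\sigma$ has class $(u+1)\theta$.
\item Let $\delta_{-1}$ be the generator of $\G_{-1}$. Under \eqref{glob}, $\rho_j$ sends $\delta_j$ to the generator of $\G_j/(u-j)$, and kills $\delta_i$ for $-1\leq i<j$.
\end{enumerate}
\end{lemm}

\begin{proof}
Over $W$ we have $\q=\s(1+\z x)$ with $1+\z x$ a unit, which gives (1). Over $Y$ we have $\q=\s'(x-\y)$. For $i\geq-1$ let $\delta'_i\in\D'_\sigma$ be $\s'^{-1}$ times the functional dual to $(x-\y)^{i+1}$. Then $T\delta'_i=\delta_i$ for $i\geq0$, and $T\delta'_{-1}=0$. Lemma \ref{bases} for $t\chi(t)$, together with $\gamma^*\s'=\beta\s'$, shows that the $\delta'_j$ satisfy \eqref{de} for all $j\geq-1$. This gives (2). Finally $\rho_j(\delta'_i)$ is $\s'^j$ if $i=j$ and zero otherwise.
\end{proof}

\subsection{The overconvergent Eichler-Shimura maps}

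Let $\ms P_\sigma$ be the cone of $T$. By Lemma \ref{transl} it is acyclic on $W_\sigma$ and equals $\G_{\sigma,-1}[1]$ on $Y_\sigma$. Let $\F$ be a tensor product of sheaves of the above kinds at the other embeddings. If $\sigma\notin I$, Lemma \ref{les} shows that $H^i_{J\cup\sigma,I}$ and $H^i_{J,I}$ agree on $\ms P_\sigma\otimes\F$. So $\D_\sigma\to\ms P_\sigma$ induces
$$\psi_\sigma:H^i_{J,I}(\D_\sigma\otimes\F)\to H^{i+1}_{J\cup\sigma,I}(\G_{\sigma,-1}\otimes\F).$$
When $\sigma\in J$ this is the connecting map of Lemma \ref{transl}(2), up to sign. If $\sigma\notin J$, restriction to $W_\sigma$ and projection to $\LL_\sigma$ give
$$\phi_\sigma:H^i_{J,I}(\D_\sigma\otimes\F)\to H^i_{J,I\cup\sigma}(\LL_\sigma\otimes\F).$$
These operations are natural in the complex $\F$ and in the supports at the other embeddings. Hence operations at different embeddings commute up to sign.

\begin{defi}
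For $J\subseteq J'\subseteq I^c$, let $ES_{J'}:H^g_{J,I}(\D)\to M_{J'}$ be the composite of the $\psi_\sigma$ for $\sigma\in J'$ and the $\phi_\sigma$ for $\sigma\notin J'$. The case $I=J=\emptyset$ defines $\ES_{J'}$.
\end{defi}

We write $e$ for the sum of these maps over $J'$. If $\sigma\in J$, we may replace $\psi_\sigma$ by $\rho_{\sigma,j}$ in the definition. This gives a second map $e^\sigma$:
$$e:H^g_{J,I}(\D)\to\bigoplus_{J\subseteq J'\subseteq I^c}M_{J'},\qquad e^\sigma:H^{g+1}_{J,I}(\D)\to\bigoplus_{J\subseteq J'\subseteq I^c}\ \bigoplus_{0\leq j<N}M_{J',\sigma,j}.$$

\begin{prop}\label{relations}
For $v\in H^g_{\emptyset,\emptyset}(\D)$, the classes $f_J=ES_J(v)$ satisfy \eqref{rel}.
\end{prop}

\begin{proof}
Let $\sigma\in J$, and first apply the operations at the other embeddings. This leaves a class in $H^*_{J\setminus\sigma,J^c}(\D_\sigma\otimes\F)$ with $\F$ of rank one. We call it $v$ again, and omit $\F$ and the other supports from the notation.

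Represent the triangle $\D'_\sigma\to\D_\sigma\to\ms P_\sigma$ by a termwise split exact sequence $0\to\ms I'\to\ms I\to\ms I''\to0$ of complexes of injectives. After applying a power of $U_p$, we can represent $v$ by a cocycle in $\ms I$ whose image $y$ in $\ms I''$ is supported on $Z_\sigma$. The class of $y$ is $\psi_\sigma(v)$. Lift $y$ to a cochain $\tilde y$ in $\ms I$ supported on $Z_\sigma$.

Then $v-\tilde y$ is a cochain in $\ms I'$. It is a cocycle outside $Z_\sigma$, and on $W_\sigma$ it represents $T^{-1}(v|_{W_\sigma})$. Its coboundary is $-d\tilde y$. Hence $\partial_\sigma T^{-1}(v|_{W_\sigma})$ is, up to a fixed sign, the image of $\psi_\sigma(v)$ under $\G_{-1}\to\D'_\sigma$.

Now apply $\rho_j$, which commutes with $\partial_\sigma$ because it is defined on all of $X$. By Lemma \ref{transl}, the first class becomes $\partial_{\sigma,j}\phi_\sigma(v)$. The second becomes zero if $j\geq0$, and $\psi_\sigma(v)\bmod(u_\sigma+1)$ if $j=-1$.
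\end{proof}

\subsection{Cohomology with supports}

Keep the notation of \S\ref{slopes}, and put
$$\pi_\sigma=\prod_{j=-1}^{N-1}(u_\sigma-j),\qquad\pi^\sigma=\prod_{\sigma'\neq\sigma}\pi_{\sigma'}.$$
Let $\mathrm{Kos}(\pi_\sigma,\pi^\sigma)$ be the Koszul complex over $R$, in degrees $-2,-1,0$. It has cohomology only in degree $0$, as $R$ is flat over $E[u_\sigma:\sigma\in\Sigma]$.

\begin{prop}\label{main}
Let $I$ and $J$ be disjoint and let $\sigma\in\Sigma$. The modules $H^i_{J,I}(\D)$ are $Q$-finite, and the following hold on $Q$-parts.
\begin{enumerate}
\item $H^i_{J,I}(\D)$ and $H^i_{J,I}(\D\otimes\mathrm{Kos}(\pi_\sigma,\pi^\sigma))$ vanish for $i<g$, and $e$ is injective.
\item Suppose $\sigma\in I$ and invert $\pi^\sigma$. Then $H^i_{J,I}(\D)=0$ for $i\neq g$, and $e$ is bijective.
\item Suppose $\sigma\in J$ and invert $\pi^\sigma$. Then $H^i_{J,I}(\D)=0$ for $i\neq g,g+1$. The image of $e$ is $(u_\sigma+1)\bigoplus M_{J'}$, and $e^\sigma$ is bijective.
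\end{enumerate}
\end{prop}

\begin{proof}
In the first three steps we assume $I=J^c$, and use $\varsigma$ for a variable embedding.

\medskip

\emph{Step 1: truncation.} For $\varsigma\notin J$ replace $\D_\varsigma$ by its quotient with basis $\mu_0,\dots,\mu_N$. Then, for $\varsigma\in J$, replace $\D_\varsigma$ by its subsheaf with basis $\delta_0,\dots,\delta_N$. Let $\F$ be the tensor product. By Lemmas \ref{bases} and \ref{negl}, the kernel in the first step and the cokernel in the second have negligible cohomology. The maps $e$ and $e^\sigma$ factor through the quotient. So we may work with $\F$.

Filter $\F$ increasingly, giving $\delta_j$ degree $j$ and $\mu_j$ degree $-j$. The associated graded is the sum of the $\LL_J(\mathbf m)$, placed in degree $\sum m_\varsigma$. Here $0\leq m_\varsigma\leq N$ for $\varsigma\in J$ and $-N\leq m_\varsigma\leq0$ for $\varsigma\notin J$.

\medskip

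\emph{Step 2: the spectral sequence.} By Proposition \ref{line}, the first page of the spectral sequence for $H^*_J(\F)$ is the sum of the modules $\theta_S\cup P_J(\mathbf m+1_S)$. These are $Q$-finite, hence so is the abutment. By the discussion after Lemma \ref{bases}, the first differential is cup product with
$$\sum_{\varsigma\in J}(u_\varsigma+1-m_\varsigma)\theta_\varsigma+\sum_{\varsigma\notin J}(1-m_\varsigma)\theta_\varsigma.$$
The term at $\varsigma$ lowers $m_\varsigma$ by one, and is omitted if this leaves the allowed range. So the differential preserves $\mathbf r=\mathbf m+1_S$. Up to signs, the first page is
$$\bigoplus_{\mathbf r}P_J(\mathbf r)[-|J|]\otimes_R\bigotimes_\varsigma B_\varsigma(r_\varsigma),$$
with the following complexes $B_\varsigma(r)$ in degrees $0$ and $1$.
$$\begin{array}{c|ccc}
\varsigma\in J&r=0&0<r\leq N&r=N+1\\
&[R\to0]&[R\xrightarrow{u_\varsigma+1-r}R]&[0\to R]\\[4pt]\hline
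\varsigma\notin J&r=-N&-N<r\leq0&r=1\\
&[R\to0]&[R\xrightarrow{1-r}R]&[0\to R]
\end{array}$$
If some $r_\varsigma$ is $N+1$ or $-N$, then $P_J(\mathbf r)$ is a direct summand of the cohomology of a graded piece with $|m_\varsigma|=N$. It is negligible by \eqref{tau} and Lemma \ref{negl}. The middle complexes of the second row are contractible. What remains has $r_\varsigma=1$ for all $\varsigma\notin J$, so it lies in degrees $\geq|J|+|J^c|=g$. Tensoring $\F$ with the Koszul complex reduces the first page modulo $(\pi_\sigma,\pi^\sigma)$, by flatness, and the same reasoning applies. This proves the vanishing in (1).

The remaining summands are Koszul complexes on regular sequences. On $Q$-parts, the second page is therefore the sum of the modules
\begin{equation}\label{E2}
P_J\Big(1_{J^c}+\sum_{\varsigma\in S}(j_\varsigma+1)1_\varsigma\Big)\Big/(u_\varsigma-j_\varsigma)_{\varsigma\in S},\qquad S\subseteq J,\quad0\leq j_\varsigma<N.
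\end{equation}
This term has cohomological degree $g+|S|$ and filtration degree $\sum j_\varsigma$. Differentials lower the filtration degree. So the term with $S=\emptyset$ survives, and it is all of $H^g_J(\F)_Q$. After inverting $\pi^\sigma$, only the terms with $S\subseteq\{\sigma\}$ are left, and they all survive. This gives the vanishing in (2) and (3).

\medskip

\emph{Step 3: the maps.} The projections $\phi_\varsigma$ send the filtration step $\mathrm{Fil}_0\F$ onto $\LL_J(0)$, through the corresponding summand of $\mathrm{gr}_0\F$. Let $v\in H^g_J(\mathrm{Fil}_0\F)_Q$ represent $y\in P_J(1_{J^c})_Q$. Its image in $H^g_J(\LL_J(0))$ is $\theta_{J^c}\cup y$ plus terms involving some $\theta_\varsigma$ with $\varsigma\in J$. By Lemma \ref{transl}(2), the $\psi_\varsigma$ act on this image as cup product with $\prod_{\varsigma\in J}(u_\varsigma+1)\theta_J$, which kills those terms. Thus
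$$e(v)=\pm\prod_{\varsigma\in J}(u_\varsigma+1)\,\theta_\Sigma\cup y.$$
As $\theta_\Sigma$ identifies the flat module $P_J(1_{J^c})$ with $M_J$, all the assertions about $e$ follow.

Now let $\sigma\in J$ and invert $\pi^\sigma$. By Lemma \ref{transl}(3), the composite of $\rho_{\sigma,j}$ and the $\phi_\varsigma$ kills $\mathrm{Fil}_{j-1}\F$. It sends $\mathrm{Fil}_j\F$ onto $\LL_J(j1_\sigma)/(u_\sigma-j)$, through the corresponding summand of $\mathrm{gr}_j\F$. The term \eqref{E2} with $S=\{\sigma\}$ and $j_\sigma=j$ is the $\theta_{J^c\cup\sigma}$-component of the cohomology of this sheaf. As before, the $j$th component of $e^\sigma$ acts on this term as
$$\pm\prod_{\varsigma\in J\setminus\sigma}(u_\varsigma+1)\,\theta_{J\setminus\sigma}\cup-,$$
which is an isomorphism onto $M_{J,\sigma,j}$. So $e^\sigma$ is triangular with bijective diagonal entries.

\medskip

\emph{Step 4: general $I$.} Use descending induction on $|I\cup J|$. Choose $\varsigma\notin I\cup J$ and consider the sequence
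$$H^i_{J\cup\varsigma,I}(\D)\to H^i_{J,I}(\D)\to H^i_{J,I\cup\varsigma}(\D)$$
of Lemma \ref{les}. It gives the $Q$-finiteness and the vanishing statements. The maps $e$ and $e^\sigma$ send it to the split exact sequence
$$0\to\bigoplus_{J'\ni\varsigma}\to\bigoplus_{J'}\to\bigoplus_{J'\not\ni\varsigma}\to0$$
of their targets, because $\phi_\varsigma$ kills classes supported on $Z_\varsigma$. Injectivity of $e$ follows. In cases (2) and (3), the induction hypothesis shows that the first arrow is injective in every degree. The long exact sequence then breaks into short exact sequences, and the five lemma finishes the proof.
\end{proof}

\section{The overconvergent Eichler-Shimura isomorphism over the eigenvariety}\label{s5}

\subsection{Proof of Theorem \ref{C}}

We work locally as in \S\ref{slopes} and take $Q$-parts throughout. Let $V=H^g_{\emptyset,\emptyset}(\D)$, and let $V'\subseteq\bigoplus_JM_J$ be the submodule defined by \eqref{rel}. By Propositions \ref{relations} and \ref{main}(1), $e$ embeds $V$ in $V'$. We must prove equality.

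We first prove it after inverting $\pi^\sigma$, for any fixed $\sigma$. Consider the exact sequence
$$H^g_{\sigma,\emptyset}(\D)\to V\to H^g_{\emptyset,\sigma}(\D)\overset{\partial_\sigma}{\longrightarrow}H^{g+1}_{\sigma,\emptyset}(\D),$$
and let $(f_J)\in V'$. By Proposition \ref{main}(2) there is a class $y\in H^g_{\emptyset,\sigma}(\D)$ with $e(y)=(f_J)_{J\not\ni\sigma}$. The maps $\rho_{\sigma,j}$ and the operations at the other embeddings commute with $\partial_\sigma$ up to sign. So the components of $e^\sigma(\partial_\sigma y)$ are the $\pm\partial_{\sigma,j}f_J$ with $j\geq0$, which vanish. By Proposition \ref{main}(3), $\partial_\sigma y=0$, and $y$ lifts to $V$.

Subtracting the lift, we may assume that $f_J=0$ whenever $\sigma\notin J$. The second relation in \eqref{rel} now says that the other $f_J$ are divisible by $u_\sigma+1$. By Proposition \ref{main}(3) they come from $H^g_{\sigma,\emptyset}(\D)$, hence from $V$. We conclude that $V'/V$ is killed by a power of $\pi^\sigma$, for every $\sigma$. If $g=1$ then $\pi^\sigma=1$, and we are done.

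In general, we claim that each $\pi_\sigma$ is injective on $V'/V$. This suffices, as $\pi^\sigma$ is a product of such elements. The module $V/\pi_\sigma V$ embeds in $H^g_{\emptyset,\emptyset}(\D\otimes\mathrm{Kos}(\pi_\sigma))$. The kernel of $\pi^\sigma$ on the latter is a quotient of $H^{g-1}_{\emptyset,\emptyset}(\D\otimes\mathrm{Kos}(\pi_\sigma,\pi^\sigma))$, which is zero by Proposition \ref{main}(1). So $\pi^\sigma$ is injective on $V/\pi_\sigma V$.

Suppose that $v\in V'$ and $\pi_\sigma v\in V$. Since $(\pi^\sigma)^mv\in V$ for some $m$, the class of $\pi_\sigma v$ in $V/\pi_\sigma V$ is killed by $(\pi^\sigma)^m$. It is therefore zero. As $\pi_\sigma$ is injective on the flat module $\bigoplus M_J$, we get $v\in V$. \qed

\subsection{Sheaves on the eigencurve}

Now let $F=\mb Q$ and $E=\mb Q_p$, and let $\Sp R\subseteq\mc W$ be an affinoid open. We match our objects with those of \cite[\S5.1]{chj}.

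Proposition \ref{betti} identifies the two sheaves called $\V_C$. The sheaf $\LL$ is the pullback of the sheaf $\wo^\dagger$ of \cite[Definition 4.6]{chj}. The double coset used in that proposition shows that pullback from their locus $\mc X_w$, with $w=n$, is an isomorphism once $U_p$ is inverted. By \cite[Corollary 4.8]{chj} we get $\mc M_\emptyset=\mc M^\dagger_C(-1)$.

In \cite{chj}, the Galois action and $\ES$ are obtained by extension of scalars from a small weight $\mc U$ containing $\Sp R$. The maps $\mathbf D^{s,\circ}_{\mc U}\to D^\circ/p^r$ factor through the finite quotients of \cite[Proposition 3.1]{chj}. They therefore define a map of sheaves $\oo\mathbf D^s_{\mc U}\to\D$ on $X$, and the Galois actions agree. Both $\ES$ and $\ES_\emptyset$ are given by restriction followed by $\mu\mapsto\mu(\chi(1+\z x))$. Hence $\ES=\ES_\emptyset$.

By the Weil pairing, the local system attached to $\Delta$ is $\mb Z_p(1)$. So $\G_0$ is the twist by $\chi\circ\epsilon$ of a sheaf on which $K$ has factor $\chi(\beta)^{-1}$. The proof of Proposition \ref{line}, with $s=\s'$, descends this sheaf to a line bundle $\omega^{2-k}$ on $Y\times\Sp R$ over $\mb Q_p$. We normalize its Hecke operators by those of $\G_0$. Lemma \ref{coh} holds over $\mb Q_p$ by \cite[Theorem 2.8]{chj}. We define $\mc H$ as the finite slope part of $H^1_Z(Y,\omega^{2-k})$. Then $\mc M_\Sigma=\mc H_C(\epsilon_{\mc C})$.

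Pullback from level $n$ to level $n+1$ commutes with all our maps. It is an isomorphism on finite slope parts, since the double coset $K_0(p^n)\tau K_0(p^{n+1})$ inverts it up to $U_p$. So everything glues over $\mc W$.

Finally, $R/(u-j)$ is the product of the residue fields of the points $\kappa$ of weight $j+2$. The $\kappa$-component of $R^1\nu_*\ms A_j(1)$ is the line bundle $L_\kappa=\omega^j\otimes\varepsilon\otimes\Omega^1$ on $X_C$, whose sections are the classical forms. The $\kappa$-component $\partial_\kappa$ of the Cousin map is, up to sign, the boundary map for $L_\kappa$. On finite slope parts we get an exact sequence
\begin{equation}\label{cousin}
0\to\mc M^{\rm cl}_{\kappa,C}\to\mc M^\dagger_{\kappa,C}\overset{\partial_\kappa}{\longrightarrow}H^1_Z(Y_C,L_\kappa)^{\rm fs}\to H^1(X_C,L_\kappa)^{\rm fs}\to0.
\end{equation}

\subsection{Results for Shimura curves}

\begin{proof}[Proof of Theorem \ref{A}]
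Put $\ES'=\pm\ES_\Sigma$, with the sign from \eqref{rel}. Theorem \ref{C} and \eqref{cousin} give the description of $\V_C$ in (2).

In this description, $\ker\ES$ consists of the pairs $(0,f')$ with $f'$ divisible by $u+1=k-1$. As $\mc H$ is flat over $\mc W$, the map $\iota(f')=(0,(k-1)f')$ is an isomorphism onto this kernel. In particular $\mc H$ is a coherent sheaf on $\mc C$. The condition in weight one can always be met locally by a choice of $f'$. So the image of $\ES$ consists of the $f$ which are classical in all weights $k\in\mb Z_{\geq2}$. Only finitely many of these conditions matter locally, and the Chinese remainder theorem gives the cokernel. This proves (1) and (2).

For (3), note that $\mathrm{im}\,\ES=\mc I_C(-1)$ for a coherent subsheaf $\mc I\subseteq\mc M^\dagger$ over $\mb Q_p$. An equivariant section over an open set has the form $f\mapsto(f,\lambda(f))$, where $\lambda$ sends $\mc I$ to the Galois invariants of $\mc H_C(\epsilon_{\mc C}\epsilon)$. At a point with $k\neq1$, the character $\epsilon_{\mc C}\epsilon$ factors through $\epsilon$ and has infinite order. By Tate's theorem \cite[\S3.3]{tate}, an invariant section vanishes in the fibre at every such point. Since $\mc C$ is reduced and $\mc H$ is flat over $\mc W$, the section is zero. So $\lambda=0$.

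The only candidate for a section is therefore $f\mapsto(f,0)$. Near a point $x$ of weight one, $\ES$ is surjective. Hence this candidate lands in $\V_C$ near $x$ if and only if $\partial_\kappa$ vanishes on the generalized eigenspace of $x$. By \eqref{cousin} this means that $x\notin\mc B$. At other points there is no condition.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
Let $\kappa$ have weight $k=j+2\geq2$, and work with finite slope parts. The map $ES_\kappa$ is compatible with specialization, so its image contains the classical forms by Theorem \ref{A}(1). It contains nothing else, because the map of sheaves defining it extends to $X$ as the $\kappa$-component of $\rho_j$. The first assertion now follows from Theorem \ref{A}(1).

In weight $\kappa$, the sheaf $\G_{j+1}$ has factor
$$\kappa(\Delta/\beta)(\beta^2/\Delta)^{j+1}=\kappa^*(\Delta/\beta)\Delta^{j+1}.$$
So the third term of \eqref{cousin} is the twist of $\mc H_{\kappa^*,C}$ by $\det^{k-1}$ as a Hecke module. By \cite[Theorem 5.12 and Remark 5.13]{chj}, the rank of $\V$ on each irreducible component of $\mc C$ is twice that of $\mc M^\dagger$. By Theorem \ref{A}(1), $\mc H$ and $\mc M^\dagger$ then have the same rank on each component. Both are flat over $\mc W$, so $\mc H_{\kappa^*}$ and $\mc M^\dagger_{\kappa^*}$ have the same length at every point.

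The group $H^1(X_C,L_\kappa)$ is dual to $H^0(X_C,\omega^{-j}\otimes\varepsilon^{-1})$. This vanishes for $j>0$ since $\omega$ is ample. It vanishes for $j=0$ and $\varepsilon\neq1$, since the curve of level $K_1(p^n)$ is geometrically connected for the tame levels of \cite{chj}. For $\kappa=1$ it is a line. The formula for the length now follows from \eqref{cousin}.

It remains to find points with $\varepsilon\neq1$. All slopes on $\mc M^\dagger$ are nonnegative, so the coefficients of the Fredholm series of $U_p$ are bounded functions on $\mc W$. Choose a component of $\mc W$ over which $\mc C$ is nonempty. Some coefficient of positive degree is nonzero there, and it has finitely many zeros by Weierstrass preparation. The component contains infinitely many weights $\kappa^*=t^{-k}\varepsilon$ with $k\geq2$ and $\varepsilon\neq1$, and $\mc M^\dagger_{\kappa^*}\neq0$ for all but finitely many of them. By the length formula, each of these gives a point of weight $t^{k-2}\varepsilon$ in the support of $\coker\ES$.
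\end{proof}

\end{document}
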